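\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cnstr}{Construction}
\newtheorem{xmpl}{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Single Construction of Optimal Cyclic $(r,\delta)$ Locally Repairable Codes with Lengths $n\mid q\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code is an $(r,\delta)$ locally repairable code (LRC) if every coordinate belongs to a set of at most $r+\delta-1$ coordinates within which any $\delta-1$ erasures can be corrected. Chen, Xia, Hao and Fu constructed $q$-ary cyclic $(r,\delta)$-LRCs with lengths $n\mid q-1$ and $n\mid q+1$ that attain the Singleton-like bound. Their argument works with the zeros of the code, and for $n\mid q+1$ it is divided into sixteen statements according to the parities of the parameters. In this paper, we give one short proof for all these codes. We prescribe the nonzeros instead of the zeros, taking as exponents a translate of a two-dimensional arithmetic progression. One reflection of this progression shows that the code has the right dimension over $\ff_q$. Distance and locality then follow by counting the roots of a polynomial. The proof needs no parity-check matrix, no dual distance, no count of overlapping zero sets and no division by parity.
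\end{abstract}

\section{Introduction}
A distributed storage system should be able to rebuild lost data from a few surviving nodes. This requirement led Gopalan \emph{et al.} \cite{Gopalan} to locally repairable codes (LRCs), and Prakash \emph{et al.} \cite{Prakash} extended the notion to several simultaneous failures. Let $r\ge1$ and $\delta\ge2$. An $[n,k]$ linear code $\cC$ over $\ff_q$ is an \emph{$(r,\delta)$-LRC} if every coordinate lies in a set $S$ of at most $r+\delta-1$ coordinates such that the restriction $\cC|_S$ has minimum distance at least $\delta$. By \cite{Prakash}, every such code satisfies the Singleton-like bound
\begin{equation}\label{singleton}
d(\cC)\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1),
\end{equation}
and $\cC$ is \emph{optimal} when equality holds.

Tamo and Barg \cite{TB} obtained optimal LRCs of length at most $q$ by evaluating suitable polynomials. For $\delta=2$ and $n\mid q-1$, Tamo, Barg, Goparaju and Calderbank \cite{TBGC} studied the cyclic members of this family. They described the zeros as a union $L\cup D$, in which $L$ gives the locality and $D$ gives the distance. Starting from that description, Chen, Xia, Hao and Fu \cite{CXHF} constructed optimal cyclic $(r,\delta)$-LRCs with $(r+\delta-1)\mid n$, both for $n\mid q-1$ and, under parity conditions, for $n\mid q+1$. They derive locality from the row space of a parity-check matrix, distance from the BCH bound, and dimension from the size of $L\cap D$. For $n\mid q+1$, the sets are chosen and the count is made separately in seven theorems and nine constructions.

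Further parameters with $n\mid q+1$ were reached in \cite{CFXF,ITW} by cyclic and constacyclic codes. The closest earlier work that we know is that of Qiu, Zheng and Fu \cite{QZF}, who recover the codes of \cite{CXHF} from products of two sets of zeros. Their proof uses a parity-check criterion for locality, its transfer to subfield subcodes, a locality theorem for product sets, the computation of a dual distance, and the BCH bound. It also gives codes with $(r+\delta-1)\nmid n$, which are not considered here. Without requiring cyclicity, Jin, Ma and Xing \cite{JMX} reached length $q+1$ through automorphism groups of rational function fields. Restrictions on the lengths of optimal cyclic LRCs with $\delta=2$ were recently obtained by Fang and Zhang \cite{FZ}.

In this paper, we prove the results of \cite{CXHF} by a single construction. The sets $L$ and $D$ overlap, but the complement of their union is simple. When $r\mid k$, its exponents are, after a translation and a change of primitive root,
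\[
u+v(r+\delta-1),\qquad 0\le u<r,\quad 0\le v<k/r.
\]
This set visibly has $k$ elements, and it is symmetric about its midpoint whatever the parities of the parameters. For $n\mid q+1$, it is therefore enough to move the midpoint to $0$ or $n/2$, which means solving one linear congruence.

The ingredients are known. The exponents above, and the two root counts that give distance and locality, are due to Tamo and Barg \cite{TB}. Symmetric sets of exponents are the device behind the cyclic MDS codes of length $q+1$ \cite{BJ,MS}. Frobenius-closed sets of exponents were used to obtain optimal LRCs as subfield subcodes of multivariate codes in \cite{GHM}. Our contribution is to combine these ideas so that they replace the locality lemmas and the entire case analysis of \cite{CXHF}.

Section \ref{prelim} recalls how a cyclic code is obtained from a linear recurrence. Section \ref{main} gives the construction and completes the proof of the existence theorem. Section \ref{zeros} reads off the zeros and shows that the particular codes of \cite{CXHF} are all obtained. Section \ref{conclusion} contains closing comments. Statement numbers in \cite{CXHF} refer to its arXiv version.

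\section{Preliminaries}\label{prelim}

\subsection{Cyclic codes and linear recurrences}
Throughout the paper, $n$ divides $q-1$ or $q+1$, so $\ff_{q^2}$ contains a primitive $n$-th root of unity. Coordinates are numbered $0,1,\dots,n-1$. An $n$-th root of unity $z$ is a \emph{zero} of a cyclic code if $\sum_i c_iz^i=0$ for every codeword $c$. A cyclic $[n,k]$ code has exactly $n-k$ zeros, the roots of its generator polynomial, and they form its \emph{complete defining set}. The following description goes back to Mattson and Solomon \cite{Mattson}. We include its proof.

\begin{lemma}\label{recurrence}
Let $\Theta\subseteq\ff_{q^2}$ be a set of $k$ $n$-th roots of unity that is permuted by $\theta\mapsto\theta^q$. Then the words $c\in\ff_q^n$ of the form
\[
c_i=\sum_{\theta\in\Theta}f_\theta\,\theta^i\qquad(f_\theta\in\ff_{q^2})
\]
form a $q$-ary cyclic $[n,k]$ code, which we denote by $\cC(\Theta)$.
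\end{lemma}
\begin{IEEEproof}
By hypothesis, $\prod_{\theta\in\Theta}(x-\theta)=\sum_{l=0}^k h_lx^l$ has its coefficients in $\ff_q$. A solution of the recurrence $\sum_l h_lc_{i+l}=0$ $(i\ge0)$ is determined by $k$ arbitrary initial values. Hence, over either $\ff_q$ or $\ff_{q^2}$, the solutions form a shift-invariant space of dimension $k$. Over $\ff_{q^2}$, the $k$ sequences $(\theta^i)_{i\ge0}$ are a basis, by the Vandermonde determinant. So all solutions have period $n$, and $\cC(\Theta)$ consists of the first $n$ terms of the solutions over $\ff_q$.
\end{IEEEproof}

\subsection{Parameters}
Let $m=r+\delta-1$, and assume that $n=\nu m$ and $1\le k\le\nu r$. Put
\[
\mu=\lceil k/r\rceil,\qquad e=\mu r-k,\qquad M=(r-1)+(\mu-1)m=\mu m-\delta.
\]
Then $0\le e<r$ and $M<n$. We write $d$ for the right-hand side of (\ref{singleton}), so that
\begin{equation}\label{d}
d=(\nu-\mu)m+\delta+e,\qquad n-d=M-e.
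\end{equation}
The principal case is $r\mid k$, that is, $e=0$.

\section{Optimal Cyclic $(r,\delta)$-LRCs with Length $q\pm1$ and its Factors}\label{main}

Consider the set of $\mu r$ integers
\[
G=\{u+vm\mid 0\le u<r,\ 0\le v<\mu\}\subseteq[0,M].
\]
For an integer $a$ with $0\le a\le e$, remove the $a$ smallest and the $e-a$ largest elements of $G$. Since $G$ begins and ends with $r$ consecutive integers and $e<r$, the $k$ remaining elements form the set
\[
E=G\cap[a,\ a+M-e].
\]
When $r\mid k$, we simply have $a=0$ and $E=G$.

\begin{cnstr}\label{construction}
Let $\alpha\in\ff_{q^2}$ be a primitive $n$-th root of unity, let $t$ be an integer, and put $\Theta=\{\alpha^{j-t}\mid j\in E\}$. Suppose that
\begin{enumerate}
\item $n\mid q-1$; or
\item $n\mid q+1$, $e=2a$ and $2t\equiv M\pmod n$.
\end{enumerate}
Then $\cC(\Theta)$ is an optimal $q$-ary cyclic $(r,\delta)$-LRC with parameters $[n,k,d]$.
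\end{cnstr}
\begin{IEEEproof}
\emph{Dimension.} Since $M<n$, the set $\Theta$ has $k$ elements. Under 1), each of them is fixed by $\theta\mapsto\theta^q$. Under 2),
\[
(\alpha^{j-t})^q=\alpha^{t-j}=\alpha^{(M-j)-t}.
\]
The reflection $j\mapsto M-j$ sends $u+vm$ to $(r-1-u)+(\mu-1-v)m$, so it permutes $E=G\cap[a,M-a]$. In both situations, Lemma \ref{recurrence} shows that $\cC(\Theta)$ is a $q$-ary cyclic $[n,k]$ code. Each codeword has the form
\[
c_i=\alpha^{-ti}f(\alpha^i),\qquad\text{where } f(x)=\sum_{j\in E}f_jx^j\in\ff_{q^2}[x].
\]

\emph{Distance.} If $c\ne0$, then $f(x)/x^a$ is a nonzero polynomial of degree at most $M-e=n-d$. Hence $c$ has weight at least $d$.

\emph{Locality.} The coordinates split into the sets $S=\{s,s+\nu,\dots,s+(m-1)\nu\}$, $0\le s<\nu$. On the $m$ points $\alpha^i$ with $i\in S$, the function $x^m$ is constant. Each monomial $x^{u+vm}$ of $f$ is there a constant multiple of $x^u$, so $f$ agrees on these points with a polynomial of degree at most $r-1$. Hence $c|_S$ is zero or has weight at least $m-(r-1)=\delta$.

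Thus $\cC(\Theta)$ is an $(r,\delta)$-LRC that attains (\ref{singleton}).
\end{IEEEproof}

The existence theorem is an immediate consequence.

\begin{theorem}\label{existence}
Let $(r+\delta-1)\mid n$ and $1\le k\le nr/(r+\delta-1)$, and let $d$ be the right-hand side of (\ref{singleton}). An optimal $q$-ary cyclic $(r,\delta)$-LRC with parameters $[n,k,d]$ exists if
\begin{enumerate}
\item $n\mid q-1$; or
\item $n\mid q+1$, $r\lceil k/r\rceil-k$ is even (for instance, $r\mid k$), and $\gcd(2,n)\mid d$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For 1), take $a=t=0$ in Construction \ref{construction}. For 2), take $a=e/2$. The congruence $2t\equiv M\pmod n$ has a solution because $\gcd(2,n)$ divides $M=n-d+e$.
\end{IEEEproof}

\begin{xmpl}
Let $q=27$, $n=28$, $r=\delta=4$ and $k=8$. Then $E=\{0,1,2,3,7,8,9,10\}$ and $M=10$, so $t\equiv5$ or $19\pmod{28}$. These values give
\[
\Theta=\{\alpha^{\pm2},\alpha^{\pm3},\alpha^{\pm4},\alpha^{\pm5}\}
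\quad\text{and}\quad
\Theta=\{\alpha^{\pm9},\alpha^{\pm10},\alpha^{\pm11},\alpha^{\pm12}\}.
\]
The resulting $[28,8,18]$ codes are the two optimal $27$-ary $(4,4)$-LRCs exhibited in \cite{CXHF}.
\end{xmpl}

{\em Remark 1:}
If $r\mid k$ or $\mu\ge3$, the locality is exactly $r$, in the sense that no symbol can be recovered from fewer than $r$ others. Indeed, by comparing dimensions, $\cC(\Theta)$ spans over $\ff_{q^2}$ the row space of the matrix $(\alpha^{(j-t)i})_{j\in E,\,0\le i<n}$. The set $E$ contains $r$ consecutive integers, and the corresponding rows form a Vandermonde matrix up to scaling of the columns. So there is no linear relation among any $r$ coordinates.

{\em Remark 2:}
For $n\mid q+1$ and $e=2a$, the congruence can be dropped if a constacyclic code is acceptable. The $(q-1)$-th powers in $\ff_{q^2}^*$ are exactly the $(q+1)$-th roots of unity, so there is $\gamma\in\ff_{q^2}^*$ with $\gamma^{q-1}=\alpha^M$. Use $\gamma$ in place of $\alpha^{-t}$. Then $(\gamma\alpha^j)^q=\gamma\alpha^{M-j}$ and $\gamma^n\in\ff_q^*$. In the proof of Lemma \ref{recurrence}, periodicity becomes $c_{i+n}=\gamma^nc_i$, and the rest of the argument is unchanged. In particular, an optimal constacyclic code exists for either parity of $d$ when $r\mid k$; compare \cite{CFXF,ITW}.

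\section{Complete Defining Sets of the Constructed Codes}\label{zeros}

The codes in \cite{CXHF} are specified by their zeros. In this section, we check that each of them is an instance of Construction \ref{construction}. For $\delta=2$, $r\mid k$ and $n\mid q-1$, the following computation appears in \cite{TBGC}.

\begin{proposition}\label{definingset}
Let $\omega$ be a primitive $n$-th root of unity, let $\gcd(b,n)=1$, and take $\alpha=\omega^b$ in Construction \ref{construction}. Then the complete defining set of $\cC(\Theta)$ is $L\cup D$, where
\begin{eqnarray*}
L&=&\{\omega^i\mid i\equiv b(t+l)\ (\mathrm{mod}\ m)\text{ for some }1\le l\le\delta-1\},\\
D&=&\{\omega^{b(t-a+l)}\mid 1\le l\le d-1\}.
\end{eqnarray*}
\end{proposition}
\begin{IEEEproof}
Every $n$-th root of unity is uniquely of the form $z=\alpha^{t-j}$ with $a-d<j\le a+n-d$, and this range contains $E$. If $j\notin E$, then $z\theta\ne1$ for all $\theta\in\Theta$, so $\sum_{i=0}^{n-1}(z\theta)^i=0$ and $z$ is a zero. This accounts for all $n-k$ zeros. An integer $j$ in the range belongs to $E$ exactly when $j\ge a$ and $(j\bmod m)<r$. The first condition fails for $j=a-l$ with $1\le l\le d-1$, which gives $D$. The second fails for $j\equiv-l\pmod m$ with $1\le l\le\delta-1$, which gives $L$.
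\end{IEEEproof}

We keep the notation $\omega$ and $b$ for the rest of the section.

\subsection{Length $q-1$ and its factors}
Let $n\mid q-1$ and let $i_1$ be any integer. Take $a=0$, and choose $t$ with $b(t+1)\equiv i_1\pmod n$. Then $D=\{\omega^{i_1},\omega^{i_1+b},\dots,\omega^{i_1+(d-2)b}\}$, and the exponents of $L$ are the residue classes of $i_1,i_1+b,\dots,i_1+(\delta-2)b$ modulo $m$. This gives \cite[Construction 1]{CXHF}, together with its extension to $r\nmid k$ in \cite[Remark 1]{CXHF}.

\subsection{Length $q+1$ and its factors}
For $n\mid q+1$, all the defining sets in \cite{CXHF} have the same shape. The $\delta-1$ residues that define $L$ form a progression with difference $b$ centered at $0$. The $d-1$ exponents of $D$ form a progression with difference $b$ centered at $\varepsilon n/2$, where $\varepsilon\in\{0,1\}$.

\begin{cnstr}\label{centered}
Let $n\mid q+1$ and $\varepsilon\in\{0,1\}$. Suppose that $e$, $b\delta$ and $\varepsilon\nu-b(\nu-\mu)$ are even, and put
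\begin{eqnarray*}
L&=&\{\omega^i\mid i\equiv bl-b\delta/2\ (\mathrm{mod}\ m)\text{ for some }1\le l\le\delta-1\},\\
D&=&\{\omega^{bl+(\varepsilon n-bd)/2}\mid 1\le l\le d-1\}.
\end{eqnarray*}
Then $L\cup D$ is the complete defining set of an optimal $q$-ary cyclic $(r,\delta)$-LRC with parameters $[n,k,d]$.
\end{cnstr}
\begin{IEEEproof}
Take $a=e/2$, and choose $t$ with
\[
bt\equiv\frac{\varepsilon\nu-b(\nu-\mu)}{2}\,m-\frac{b\delta}{2}\pmod n.
\]
Doubling gives $2bt\equiv b(\mu m-\delta)=bM\pmod n$, so Construction \ref{construction} applies. Moreover, $bt\equiv-b\delta/2\pmod m$, and $b(t-a)\equiv(\varepsilon n-bd)/2\pmod n$ by (\ref{d}). Hence $L$ and $D$ are the sets of Proposition \ref{definingset}.
\end{IEEEproof}

Table \ref{dictionary} locates the sixteen statements of \cite{CXHF} within Construction \ref{centered}. In every row, $b\delta$ and $\varepsilon\nu-b(\nu-\mu)$ are even; note that $\nu$ is odd whenever $n$ is. The parity of $q$ plays no role, and $b$ may be any integer of the indicated parity that is coprime to $n$. The versions stated in \cite{CXHF} for odd $q$ and odd $n$, and for general differences $b$, are therefore included.

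\begin{table}[!ht]
\centering
\caption{\bf The codes of \cite{CXHF} with length $n\mid q+1$ as instances of Construction \ref{centered}}
\label{dictionary}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\delta$ & Conditions & $b$ & $\varepsilon$ & Statements in \cite{CXHF}\\
\hline
even & $n$ odd, $\mu$ even & odd & $1$ & Theorem 4.1, Construction 2\\
\hline
even & $n$ odd, $\mu$ odd & odd & $0$ & Theorem 4.2, Construction 3\\
\hline
even & $n$ odd & even & $0$ & Theorems 4.3, 4.4, Constructions 4, 5\\
\hline
even & $n$ even, $\mu$ and $\nu$ odd & odd & $0$ & Theorem 4.5, Construction 6\\
\hline
even & $n$ even, $\mu$ even, $\nu$ odd & odd & $1$ & Theorem 4.6, Construction 7\\
\hline
even & $n$ even, $\mu$ and $\nu$ even & odd & $0$ or $1$ & Theorem 4.7, Construction 8\\
\hline
odd & $n$ odd & even & $0$ & Constructions 9, 10\\
\hline
\end{tabular}
\end{table}

{\em Remark 3:}
The statements in Table \ref{dictionary} assume $r\mid k$, so $e=0$. The extensions to $r\nmid k$ in \cite[Remarks 3--6 and 8--10]{CXHF} are also covered, because $e=\mu r-k$ is even in each of them. In Remarks 3--6 there, $r$ and $k$ are even. In Remark 8, $r$, $\mu$ and $k$ are odd. In Remarks 9 and 10, $\mu$ and $k$ are even. Those remarks have $\mu\ge3$, so their assertion that the locality is exactly $r$ follows from Remark 1 above.

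Construction \ref{construction} also applies to parameters outside the table.

\begin{xmpl}
Let $q=23$, $n=24$, $r=3$, $\delta=2$ and $k=9$, so that $\mu=3$ is odd and $\nu=6$ is even. Then $E=\{0,1,2,4,5,6,8,9,10\}$ and $M=10$. Taking $t=5$, we get
\[
\Theta=\{1,\alpha^{\pm1},\alpha^{\pm3},\alpha^{\pm4},\alpha^{\pm5}\},
\]
and $\cC(\Theta)$ is an optimal $23$-ary cyclic $(3,2)$-LRC with parameters $[24,9,14]$.
\end{xmpl}

\section{Conclusion}\label{conclusion}
We have derived all the optimal cyclic $(r,\delta)$-LRCs of Chen, Xia, Hao and Fu \cite{CXHF} from one set of exponents. Each of these codes consists of the $\ff_q$-valued words of a Tamo--Barg-type code over $\ff_{q^2}$ whose $i$-th coordinate has been multiplied by $\alpha^{-ti}$. For $n\mid q+1$, the separate parity cases are different ways of solving $2t\equiv M\pmod n$. Apart from the bound (\ref{singleton}), which defines optimality, the existence proof uses only the solution of a linear recurrence and the fact that a nonzero polynomial has no more roots than its degree.

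\end{document}
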